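\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ta}{\oplus}
\newcommand{\tp}{\odot}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Supp}{Supp}

\title{Tropical Combinatorial Nullstellensatz\\ without Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Several classical theorems on the zeros of polynomials have counterparts in max-plus algebra. One of them is the Tropical Combinatorial Nullstellensatz of D.~Grigoriev and V.~Podolskii: a non-zero tropical polynomial cannot vanish on a set of grid points arranged like its support. The known proof goes through tropical linear systems, tropical determinants and the rearrangement inequality. We derive the theorem in full generality from one identity, which also tells where a non-root is. We then give short self-contained proofs of three more results of the same authors:
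\begin{enumerate}
\item the sharp tropical Schwartz--Zippel Lemma;
\item the bounds on universal testing sets for sparse polynomials, slightly improved;
\item the failure of the $\tau$-conjecture for tropical circuits.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\bb{K}$ be $\bb{R}$ or $\bb{Q}$. The operations
$$
x \ta y = \max(x,y), \qquad x \tp y = x+y
$$
turn $\bb{K}$ into the \emph{tropical}, or \emph{max-plus}, \emph{semiring}. A polynomial over this semiring is a maximum of finitely many affine functions, its monomials. Its roots are the points where two monomials tie for the maximum.

For classical polynomials, Alon's Combinatorial Nullstellensatz~\cite{Alon} guarantees a non-root in a suitable finite grid. Grigoriev and Podolskii~\cite{GP} found a tropical counterpart. In the basic case it says that a non-zero polynomial whose exponent vectors lie in a set $S \subseteq \bb{N}^n$ has a non-root in $S$ itself. In the general case each coordinate axis may first be distorted by an arbitrary strictly increasing map.

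The proof in~\cite{GP} treats vanishing as a tropical linear system in the coefficients. It invokes the theorem that a square system is solvable iff its tropical determinant is singular~\cite{RGST}. It then shows that the resulting assignment problem has a unique optimum. For this it proves the rearrangement inequality with its equality case and analyzes the permutations induced on each coordinate. The later paper~\cite{Grigoriev24} also takes the route through rearrangements, and we are not aware of another one.

\paragraph{Our results.}
Our main result is a direct proof of the Tropical Combinatorial Nullstellensatz (Theorem~\ref{thm:null}). We write down a function $\Phi$ of the exponent vector, add it to the coefficients, and take the monomial with the largest sum. The grid point corresponding to this monomial is a non-root, as one identity shows. The proof needs no linear systems, permutations, induction or auxiliary lemmas.

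The closest earlier idea is that of a \emph{certificate of independence}: a tropical combination of functions in which every term is the strict optimum somewhere. Such a certificate is known to exclude tropical dependence (\cite[Theorem~1.6]{FJP}; see also~\cite{AGG,JP}). In this language the numbers $-\Phi(J)$ are the coefficients of a certificate. Grigoriev~\cite{Grigoriev24} deduces that a certificate exists in our setting from the rearrangement argument and linear programming duality. Our observation is that an explicit one makes both steps unnecessary. Certifying an optimal assignment by a convex potential is itself classical, cf.~\cite{Rockafellar}.

Our proof does not use the general criterion for vanishing from which the Nullstellensatz is derived in~\cite{GP}. That criterion is obtained there by quoting results of tropical linear algebra, and we add an elementary proof of it too (Theorem~\ref{thm:criterion}).

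The second result concerns the number of roots in a grid. Since Theorem~\ref{thm:null} names the monomial that wins at the non-root, different shifts of the grid give different non-roots. This yields the tropical Schwartz--Zippel Lemma of~\cite{GP} at once (Theorem~\ref{thm:sz}). The device of recovering a shift from the winning monomial is taken from Ta-Shma's proof~\cite{TaShma} of the isolation lemma, which corresponds to degree one in each variable; see also~\cite{FH}.

The third result concerns the least size $s$ of a universal testing set for polynomials with $n$ variables and at most $k$ monomials. It is shown in~\cite{GP} that $s=k$ over $\bb{R}$, and that over $\bb{Q}$
$$
\frac{(k-1)(n+1)+1}{2} \leq s \leq k(n+1)+1,
$$
with $s=2k-1$ for $n=2$. The two upper bounds over $\bb{Q}$ rest there on semi-algebraic geometry and on coverings by polygons. We use linear algebra and a parabola instead, and for $k,n \geq 2$ we obtain $(k-1)(n+2)/2 < s \leq (k-1)(n+1)$ (Theorems~\ref{thm:real}--\ref{thm:plane}).

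Finally, we shorten the construction in~\cite{GP} of small circuits with exponentially many integer roots (Theorem~\ref{thm:tau}). The results of~\cite{GP} on covering numbers and on formulae are not revisited.

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:null} contains the main proof. Sections~\ref{sec:sz}, \ref{sec:test} and~\ref{sec:tau} deal with roots in a grid, testing sets and circuits respectively.

\section{Preliminaries} \label{sec:prelim}

We write $\bb{N}=\{0,1,2,\ldots\}$ and use $\langle\cdot,\cdot\rangle$ for the inner product. Exponent vectors are denoted by capital letters and their coordinates by small ones, as in $J=(j_1,\ldots,j_n)$. A \emph{tropical polynomial} is an expression
$$
p(\vec{x}) = \max_{J \in \Supp(p)} \bigl(c_J + \langle J,\vec{x}\rangle\bigr), \qquad c_J \in \bb{K},
$$
where the \emph{support} $\Supp(p) \subseteq \bb{N}^n$ is finite. It is \emph{non-zero} if the support is non-empty. The affine functions under the maximum are its \emph{monomials}, and its \emph{degree} is the largest value of $j_1+\ldots+j_n$ on the support.

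We say that a monomial, or its exponent vector, \emph{dominates} at $\vec{a}\in\bb{R}^n$ if its value at $\vec{a}$ is strictly larger than the values of all other monomials of $p$. The point $\vec{a}$ is a \emph{root} of a non-zero polynomial if no monomial dominates there. A polynomial \emph{vanishes} on a set if the set consists of its roots.

\section{Tropical Combinatorial Nullstellensatz} \label{sec:null}

For each $i=1,\ldots,n$ fix real numbers $\alpha^i_0<\alpha^i_1<\alpha^i_2<\ldots$. For $J \in \bb{N}^n$ and $S \subseteq \bb{N}^n$ put
$$
\vec{\alpha}_J=(\alpha^1_{j_1},\ldots,\alpha^n_{j_n}), \qquad R_S=\{\vec{\alpha}_J \mid J\in S\}.
$$

\begin{theorem} \label{thm:null}
For every non-zero tropical polynomial $p$, some $J\in\Supp(p)$ dominates at $\vec{\alpha}_J$. In particular, if $\Supp(p)\subseteq S$, then $p$ has a non-root in $R_S$.
\end{theorem}

\begin{proof}
For $t\geq 1$ let $\beta^i_t=(\alpha^i_{t-1}+\alpha^i_t)/2$, and put $\Phi(L)=\sum_{i=1}^n\sum_{t=1}^{l_i}\beta^i_t$. Take any $J\in\Supp(p)$ maximizing $c_J+\Phi(J)$. The value at $\vec{\alpha}_J$ of the monomial with exponent vector $L$ is
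$$
c_L+\langle L,\vec{\alpha}_J\rangle
= \bigl(c_L+\Phi(L)\bigr) + \sum_{i=1}^n\sum_{t=1}^{l_i}\bigl(\alpha^i_{j_i}-\beta^i_t\bigr).
$$
The first bracket is maximal for $L=J$. The difference $\alpha^i_{j_i}-\beta^i_t$ is positive for $t\leq j_i$ and negative for $t>j_i$, so the double sum is maximal for $L=J$ and for no other $L$. Hence $J$ dominates at $\vec{\alpha}_J$.
\end{proof}

\begin{remark}
For the integer grid $\alpha^i_j=j$ we have $\Phi(J)=\langle J,J\rangle/2$. So any exponent vector maximizing $c_J+\langle J,J\rangle/2$ is itself a non-root.
\end{remark}

This completes the proof of the main theorem. We now turn to the criterion for arbitrary point sets, which is not needed elsewhere in the paper. Following~\cite{GP}, call finite sets $S,R\subseteq\bb{R}^n$ of equal size \emph{singular} if at least two bijections $f\colon S\to R$ maximize the weight $\sum_{J\in S}\langle J,f(J)\rangle$.

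\begin{theorem} \label{thm:criterion}
Let $S\subseteq\bb{N}^n$ and $R\subseteq\bb{K}^n$ be finite, $S \neq \emptyset$. Some non-zero polynomial with support in $S$ vanishes on $R$ iff $S$ and $R'$ are singular for all $R'\subseteq R$ with $|R'|=|S|$. In particular, such a polynomial exists whenever $|R|<|S|$.
\end{theorem}

This is a form of the theorem on matrices of full tropical rank~\cite{DSS,IR,AGG}. One direction below is the usual cycle argument. In the other we construct a certificate of independence, as in~\cite{AGG,FJP}, but by compactness alone instead of a theorem of fixed point type.

\begin{proof}
The cases $R=\emptyset$ and $|S|=1$ are immediate, so we exclude them.

Let $p$ vanish on $R$ and let $f\colon S\to R'$ be a bijection of maximal weight. For each $J\in\Supp(p)$ choose $\pi(J)\in \Supp(p) \setminus \{J\}$ whose monomial is maximal at the root $f(J)$. Then
$$
c_{\pi(J)}+\langle \pi(J),f(J)\rangle \geq c_J+\langle J,f(J)\rangle .
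$$
Sum these inequalities over a cycle of the map $\pi$. The coefficients cancel, so reassigning $f(J)$ to $\pi(J)$ along the cycle gives a second bijection of maximal weight.

Conversely, suppose that no non-zero polynomial with support in $S$ vanishes on $R$. Then none with real coefficients does, even if $\bb{K}=\bb{Q}$. Indeed, once two maximal monomials are named at each point, vanishing is a rational system of linear inequalities, and a solvable system of this kind has a rational solution. For a coefficient vector $c\in\bb{R}^S$ let
$$
g_J(c)=\max_{\vec{a}\in R}\ \min_{L\in S\setminus\{J\}} \bigl(c_J-c_L+\langle J-L,\vec{a}\rangle\bigr).
$$
Thus $g_J(c)>0$ iff $J$ dominates at some point of $R$. Take $M>0$ larger than all the numbers $\langle J-L,\vec{a}\rangle$. By compactness there is $\eps>0$ such that $\max_J g_J>\eps$ on $[0,M]^S$. The set
$$
C=\{c\in[0,M]^S \mid \text{for each $J$, either $c_J=0$ or $g_J(c)\leq\eps$}\}
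$$
is compact and contains $0$. Choose $c\in C$ with the largest sum of coordinates, and let $p$ be the corresponding polynomial.

Some $J$ has $g_J(c)>\eps$. For this $J$ we have $c_J=0$, and hence $c_L<M$ for all $L$. If $g_L(c)\leq 0$ for some $L$, we could increase $c_L$ slightly and stay in $C$, since the other functions $g_I$ do not increase. Therefore every $L\in S$ dominates at some point $f(L)\in R$, and these points are distinct. For any bijection $h\colon S\to f(S)$ we have
$$
\sum_{L\in S}\bigl(c_L+\langle L,h(L)\rangle\bigr)\leq\sum_{\vec{a}\in f(S)}p(\vec{a}),
$$
with equality exactly when $h=f$. So $S$ and $f(S)$ are not singular.
\end{proof}

\section{Tropical Schwartz--Zippel Lemma} \label{sec:sz}

To count non-roots we apply Theorem~\ref{thm:null} to shifted grids.

\begin{theorem} \label{thm:sz}
Let $S_1,\ldots,S_n\subseteq\bb{K}$ have sizes $k_1,\ldots,k_n\geq d$. A non-zero tropical polynomial of degree at most $d$ in each variable has at most
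$$
\prod_{i=1}^n k_i-\prod_{i=1}^n(k_i-d)
$$
roots in $S_1\times\ldots\times S_n$. Equality holds for some polynomial of total degree~$d$.
\end{theorem}

\begin{proof}
List $S_i$ as $\alpha^i_0<\ldots<\alpha^i_{k_i-1}$ and continue this increasing sequence arbitrarily. Let $T\in\bb{N}^n$ satisfy $t_i<k_i-d$ for all $i$. Theorem~\ref{thm:null} for the sequences $\alpha^i_{t_i}<\alpha^i_{t_i+1}<\ldots$ gives an exponent vector $J$ that dominates at $\vec{\alpha}_{T+J}$. This non-root lies in the grid, since $t_i+j_i<k_i$. It determines both $T+J$ and the dominating vector $J$, and hence it determines $T$. So there are at least $\prod_i(k_i-d)$ non-roots.

For equality we may assume $d\geq1$. Let $b^i_1<\ldots<b^i_d$ be the $d$ largest elements of $S_i$. Consider the polynomial with the monomials
$$
m_{i,j}(\vec{x})=\sum_{t=1}^{j}(x_i-b^i_t), \qquad 1\leq i\leq n,\quad 0\leq j\leq d,
$$
where all the $m_{i,0}$ are the single monomial $0$. Suppose that $m_{i,j}$ with $j\geq1$ dominates at a grid point $\vec{a}$. Comparison with $m_{i,j-1}$ gives $a_i>b^i_j$. Then $j<d$ and $a_i\geq b^i_{j+1}$, so $m_{i,j+1}(\vec{a})\geq m_{i,j}(\vec{a})$, a contradiction. Thus only the monomial $0$ can dominate, and this requires $a_i<b^i_1$ for all $i$. There are $\prod_i(k_i-d)$ such points.
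\end{proof}

\section{Tropical Universal Testing Sets} \label{sec:test}

A set $X\subseteq\bb{K}^n$ is a \emph{universal testing set} for $k$ monomials if no non-zero polynomial over $\bb{K}$ with at most $k$ monomials vanishes on it. Let $s_{\bb{K}}(k,n)$ be the least size of such a set.

\subsection{Testing sets over $\bb{R}$}

The upper bound here is the argument of~\cite{GP} in condensed form.

\begin{theorem} \label{thm:real}
$s_{\bb{R}}(k,n)=k$.
\end{theorem}

\begin{proof}
Given fewer than $k$ points, let $b_1<\ldots<b_r$ be their distinct first coordinates. The polynomial $\max_{0\leq j\leq r}\sum_{t=1}^j(x_1-b_t)$ has at most $k$ monomials and vanishes on these points.

Now take $k$ points whose $kn$ coordinates are linearly independent over $\bb{Q}$. Suppose they are all roots of a non-zero polynomial with at most $k$ monomials. For each point join by an edge two monomials that tie there. A multigraph with $k$ edges and at most $k$ vertices has a cycle, say with exponent vectors $J_1,\ldots,J_l,J_{l+1}=J_1$ and distinct points $\vec{a}_1,\ldots,\vec{a}_l$. Summing the ties gives $\sum_t\langle J_t-J_{t+1},\vec{a}_t\rangle=0$, contrary to independence.
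\end{proof}

\subsection{Testing sets over $\bb{Q}$}

The first half of the last proof also works over $\bb{Q}$. Hence $s_{\bb{Q}}(k,n)=k$ if $k=1$ or $n=1$, as in these cases there are at most $k-1$ roots. For the general upper bound we let each new point lower a dimension, in the spirit of~\cite{HS}. In our setting all the varieties involved are linear subspaces.

\begin{theorem} \label{thm:upper}
For $k\geq2$ we have $s_{\bb{Q}}(k,n)\leq(k-1)(n+1)$.
\end{theorem}

\begin{proof}
The tuples $(m_1,\ldots,m_k)$ of affine functions on $\bb{Q}^n$ with $m_1=0$ form a vector space of dimension $D=(k-1)(n+1)$. Call a tuple \emph{simple} if its entries are pairwise distinct. Say that a point \emph{separates} a tuple if the entries take pairwise distinct values there.

We choose points $\vec{a}_1,\ldots,\vec{a}_D\in\bb{Q}^n$ so that, for each $t$, the simple tuples separated by none of $\vec{a}_1,\ldots,\vec{a}_t$ are covered by finitely many subspaces of dimension at most $D-t$. For $t=0$ take the whole space. Given the subspaces for $t$, discard those with no simple tuple and mark one simple tuple in each of the others. By avoiding finitely many hyperplanes, choose $\vec{a}_{t+1}$ to separate all the marked tuples. Each equation $m_i(\vec{a}_{t+1})=m_j(\vec{a}_{t+1})$ with $i\neq j$ then cuts each remaining subspace in a smaller one. These smaller subspaces serve for $t+1$.

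The zero tuple is not simple, so after $D$ steps every simple tuple is separated by a chosen point. Given a non-zero polynomial with at most $k$ monomials, extend them to a list of $k$ distinct affine functions and subtract the first from all. A point separating this tuple is a non-root.
\end{proof}

For the lower bound we remove facets of the convex hull, as in~\cite{GP}. The refinement used there in the plane works in every dimension, so one argument suffices.

\begin{theorem} \label{thm:lower}
For $n\geq2$ we have $s_{\bb{Q}}(k,n)>(k-1)(n+2)/2$.
\end{theorem}

\begin{proof}
Let $X\subseteq\bb{Q}^n$ and $|X|\leq(k-1)(n+2)/2$. By induction on $k$ we find a non-zero polynomial with at most $k$ monomials vanishing on $X$. We may use arbitrary rational exponents, since scaling all monomials by a positive integer and adding a common linear form preserves the roots.

We use the following step. Let $q$ be a non-zero polynomial and $h$ a non-constant affine function. Suppose that $q$ agrees with an affine function $g$ on $X\cap\{h=0\}$. For a large integer $N$, the monomial $g+Nh$ has a new exponent vector and $g+Nh-q$ has the same sign as $h$ throughout $X$. So, on $X$, the polynomial $q\ta(g+Nh)$ keeps the roots of $q$ where $h<0$, vanishes where $h=0$, and equals $g+Nh$ where $h>0$.

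For $k=1$ the set $X$ is empty, so let $k\geq2$. If $X$ lies in a hyperplane $h=0$, take $0\ta h$. Otherwise let the inequality $h\leq0$ define a facet of the convex hull of $X$, and put $F=X\cap\{h=0\}$. Then $|F|\geq n$ and $F\neq X$.

Suppose $|F|=n$. Since $n\geq(n+2)/2$, some $q$ with at most $k-1$ monomials vanishes on $X\setminus F$. The set $F$ is affinely independent, so $q$ agrees on it with an affine function, and one step with $h$ finishes the construction.

Suppose $|F|>n$. Perturbing $h$ slightly and adding a constant, we get an affine function $h'$ that is positive on $F$, zero at one point of $X\setminus F$, and negative on the remaining set $X'$. As $|X'|\leq|X|-(n+2)$, we have $k\geq3$, and some $q$ with at most $k-2$ monomials vanishes on $X'$. A step with $h'$ gives a polynomial that vanishes on $X\setminus F$ and agrees on $F$ with an affine function. A step with $h$ finishes the construction.
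\end{proof}

In the plane this bound is exact. The proof is a variant of the Davenport--Schinzel bound for envelopes of quadratics~\cite{DS}.

\begin{theorem} \label{thm:plane}
Any $2k-1$ points of the parabola $x_2=x_1^2$ form a universal testing set for $k$ monomials. Hence $s_{\bb{Q}}(k,2)=2k-1$.
\end{theorem}

\begin{proof}
We show by induction that a polynomial $p$ with $k$ monomials has at most $2(k-1)$ roots on the parabola. This is clear for $k=1$. For $k\geq2$ write $p=q\ta m$, where $m$ is a monomial with the least exponent of $x_2$ and $q$ consists of the others. The function $q(t,t^2)-m(t,t^2)$ is a maximum of finitely many non-zero convex classical polynomials in $t$. So it is convex and has finitely many zeros, hence at most two. At every root of $p$ that is not a root of $q$ we have $q=m$, which completes the induction. The matching lower bound is Theorem~\ref{thm:lower}.
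\end{proof}

\section{Tropical $\tau$-conjecture} \label{sec:tau}

A \emph{tropical circuit} builds a polynomial from variables and constants by the operations $\ta$ and $\tp$, and may reuse intermediate results. Its \emph{size} is the number of inputs and operations. Like~\cite{GP}, we use the folding idea of~\cite{Montufar}, but we avoid circuits with division.

\begin{theorem} \label{thm:tau}
For each $n\geq1$ some tropical circuit of size $O(n)$ computes a polynomial in one variable with at least $2^n$ integer roots.
\end{theorem}

\begin{proof}
Put $p_0=x$, $q_0=0$, and for $i=1,\ldots,n$ put
$$
p_i=(p_{i-1}\ta q_{i-1})^{\tp2}, \qquad q_i=2^{n-i}\tp p_{i-1}\tp q_{i-1}.
$$
Then $r=p_n\ta q_n$ has a circuit of size $O(n)$. The differences $f_i=p_i-q_i$ satisfy $f_i=|f_{i-1}|-2^{n-i}$. By induction on $j=1,\ldots,n$, we have $f_n(a)=0$ iff $f_{n-j}(a)$ is an odd integer of absolute value less than $2^j$. So $f_n$ has exactly $2^n$ zeros, all of them integers.

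If such a zero $a$ were a non-root of $r$, then $r$ would be affine near $a$. The convex functions $p_n,q_n\leq r$ both equal $r$ at $a$, so they would coincide with $r$ near $a$. Then $f_n$ would have infinitely many zeros, a contradiction.
\end{proof}

\end{document}
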